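\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\bar t}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Hausdorff dimension of vectors singular for a set of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Park proved that the $w$-singular vectors in $\bR^d$ have Hausdorff dimension at least $d-\frac1{1+\max w_i}$. We extend this bound to vectors that are singular for all weights in a set $W$ simultaneously, with a loss of order $\sqrt{\operatorname{diam}W}$. We show that this order is exact when $W$ is a ball, which answers a question of Guan and Wu in the negative, and that two distinct weights already force a strict loss. For $d=2$ we compute the dimension exactly for every interval of weights.
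\end{abstract}

\maketitle

\section{Introduction}

Singular vectors, for which Dirichlet's theorem can be improved by any constant factor, go back to Khintchine. Let $d\ge2$. A \emph{weight} is a vector $w\in\bR_{>0}^d$ with $\sum_iw_i=1$. A vector $x\in\bR^d$ is \emph{$w$-singular} if, for each $\eps>0$, the system
\begin{equation}\label{def}
\max_i|qx_i-p_i|^{1/w_i}<\eps/T,\qquad 0<q<T
\end{equation}
is solvable in integers for all large $T$. Write $\Sing(w)$ for the set of these vectors and put $\kappa(w)=1/(1+\max_iw_i)$. Its Hausdorff dimension is
\begin{equation}\label{single}
\dim\Sing(w)=d-\kappa(w).
\end{equation}
This is due to Cheung \cite{C} and Cheung--Chevallier \cite{CC} for equal weights, and to Liao, Shi, Solan and Tamam \cite{LSST} for $d=2$. In general, the inequality $\ge$ is the main theorem of Kim and Park \cite{KP}, and $\le$ was proved by Yang and Zhu \cite{YZ}. Mirzadeh \cite{M} showed that the packing dimension is the same.

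Here we ask for singularity with respect to many weights at once. Let $W$ be a nonempty compact set of weights. Following Datta and Tamam \cite{DT}, let $\Sing(W)$ be the set of $x$ such that, for each $\eps>0$ and all large $T$, the system \eqref{def} is solvable for every $w\in W$. For finite $W$ this is $\bigcap_{w\in W}\Sing(w)$. Totally irrational vectors that are singular for many weights were constructed in \cite{DT,KMWW}. Our first result contains the theorem of Kim and Park as the case $W=\{w\}$.

\begin{thm}\label{thmA}
Put $u_i=\max_{w\in W}w_i$, $u=\max_iu_i$ and $\sigma=\sum_iu_i-1$. If $\sqrt\sigma<1-u$, then
\[
\dim\Sing(W)\ge d-\frac1{1+u}-2\sqrt\sigma .
\]
\end{thm}

The square root cannot be improved. Let $B(w,r)$ be the set of weights within distance $r$ of $w$ in the maximum norm.

\begin{thm}\label{thmB}
For every weight $w$ there is $c>0$ such that, for all small $r>0$,
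\[
d-\kappa(w)-2\sqrt{dr}\le\dim\Sing(B(w,r))\le d-\kappa(w)-c\sqrt r .
\]
\end{thm}

Moreover, the dimension drops as soon as a second weight is imposed.

\begin{thm}\label{thmC}
For every $w_*>0$ there is $c>0$ such that, for all weights $w,w'$ with entries at least $w_*$,
\[
\dim\bigl(\Sing(w)\cap\Sing(w')\bigr)\le d-\max\{\kappa(w),\kappa(w')\}-c\|w-w'\| .
\]
\end{thm}

Thus for two nearby weights the loss lies between constant multiples of $\|w-w'\|$ and $\|w-w'\|^{1/2}$. We expect the second order to be the true one, but we have not proved this. For intervals of weights in the plane we have an exact formula. By symmetry, the assumption $\alpha+\beta\ge1$ below is no restriction.

\begin{thm}\label{thmD}
Let $d=2$ and $W=\{w:\alpha\le w_1\le\beta\}$, where $0<\alpha<\beta<1$ and $\alpha+\beta\ge1$. Put $\eta=\beta-\alpha$, $\nu=\alpha+\beta-1$ and
\[
f_1=\frac{b-1+\alpha-\frac{\eta}{\lambda-1}}{b+\beta},\qquad
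f_2=\frac{\alpha-\frac{\eta\lambda}{\lambda-1}}{(b+1-\alpha)\lambda+\nu}.
\]
Let $\theta^*$ be the supremum of $\min\{f_1,f_2\}$ over all $\lambda>1$ and $b$ with $1\le b\lambda\le\alpha\lambda+1-\beta$. Then
\[
\dim\Sing(W)=1+\max\{0,\theta^*\}.
\]
\end{thm}

For example, if $\alpha+\beta=1$, the dimension is
\[
1+\max\Bigl\{0,\ \sup_{\lambda>1}\frac{\alpha-\eta\lambda^2/(\lambda-1)}{\lambda+\alpha}\Bigr\},
\]
which exceeds $1$ exactly when $[\alpha,\beta]\subset(\frac49,\frac59)$.

These results have a dynamical meaning. For $t,x\in\bR^d$ put $|t|=\sum_it_i$ and
\[
a_t=\diag(2^{t_1},\dots,2^{t_d},2^{-|t|}),\qquad h(x)=\begin{pmatrix}I_d&x\\0&1\end{pmatrix}.
\]
By Dani's correspondence, $x\in\Sing(W)$ if and only if the orbit of $h(x)\bZ^{d+1}$ under the cone $C_W=\{a_{\tau w}:\tau\ge0,\ w\in W\}$ diverges in the space $\mathcal L_{d+1}$ of unimodular lattices. Guan and Wu \cite{GW} proved that, on certain product spaces, widening a ray to a cone lowers the dimension of the essentially divergent orbits linearly in the aperture. They asked in \cite[\S1.4]{GW} whether the same holds on $\SL_n(\bR)/\SL_n(\bZ)$. It fails for every $n\ge3$.

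\begin{cor}\label{cor}
Let $W=B(w^0,r)$ with $w^0=(\frac1d,\dots,\frac1d)$. For small $r>0$,
\[
\dim\mathcal L_{d+1}-\frac d{d+1}-\dim\{\Lambda\in\mathcal L_{d+1}:C_W\Lambda\text{ diverges}\}\asymp\sqrt r .
\]
\end{cor}

Several ingredients come from earlier work. A square root loss appears in \cite{DFSU} for unweighted uniform exponents. For $w=w^0$, the order of the loss in Theorem \ref{thmB} can also be deduced from that result and Lemma \ref{marg} below. As in \cite{M}, our lower bound joins cusp excursions by quantitative nondivergence \cite{KM}. The upper bounds use the comparison of subspaces from \cite{EMM}, which was applied to singular matrices in \cite{KKLM}. The chains of points and lines in the planar case are of the kind used for uniform exponents in \cite{BCC}.

\smallskip
\textit{Structure of the paper.} Section \ref{s2} collects facts on covolumes. Theorem \ref{thmA} is proved in Section \ref{s3}, Theorem \ref{thmB} and Corollary \ref{cor} in Section \ref{s4}, Theorem \ref{thmC} in Section \ref{s5}, and Theorem \ref{thmD} in Section \ref{s6}.

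\smallskip
\textit{Convention.} Logarithms are to base $2$, $\|\cdot\|$ is the maximum norm, and $\one=(1,\dots,1)$. Inequalities and integer parts of vectors are taken coordinatewise. We write $A\ll B$ for $A=O(B)$, and $A\asymp B$ for $A\ll B\ll A$. By periodicity, we work in $[0,1)^d$ when proving upper bounds.

\section{Covolumes of rational subspaces}\label{s2}

\subsection{Coordinates and depth}
Put $t_I=\sum_{i\in I}t_i$ and $s_i(t)=t_i+|t|$. For $t\in\bZ_{\ge0}^d$, a \emph{$t$-cell} is a dyadic box with sides $2^{-s_i(t)}$.

A \emph{subspace} will mean a rational subspace $V\subset\bR^{d+1}$ of dimension $k$ with $1\le k\le d$. Let $\omega_V$ be the wedge product of a basis of $V\cap\bZ^{d+1}$, and write
\[
h(x)\omega_V=\sum_{\#I=k}P_I(x)e_I+\sum_{\#J=k-1}p_J\,e_J\wedge e_{d+1}\qquad(I,J\subset\{1,\dots,d\}).
\]
The $p_J$ are integers. Each $P_I$ is an affine function of the $x_i$ with $i\in I$, and $\partial P_{J\cup\{i\}}/\partial x_i=\pm p_J$. We call $2^{t_I}P_I(x)$ the \emph{upper} and $2^{t_J-|t|}p_J$ the \emph{lower coordinates} of $V$ at $(t,x)$. Their largest modulus is $\|V\|_{t,x}=\|a_th(x)\omega_V\|$. For a box or segment $Q$, put $\|V\|_{t,Q}=\sup_{x\in Q}\|V\|_{t,x}$.

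We use three elementary facts. First, if $i\notin J$ and $Q$ has side $2^{-n}$ in direction $i$, then
\begin{equation}\label{low}
2^{t_J-|t|}|p_J|\le2^{n+1-s_i(t)}\sup_{x\in Q}2^{t_J+t_i}|P_{J\cup\{i\}}(x)|.
\end{equation}
Second,
\begin{equation}\label{lip}
\|V\|_{t',x}\le2^{\|t-t'\|_1}\|V\|_{t,x},\qquad
\|V\|_{t,x'}\asymp\|V\|_{t,x}\ \text{ if all }|x_i-x_i'|\ll2^{-s_i(t)}.
\end{equation}
Third, since the coordinates are affine in $x$,
\begin{equation}\label{good}
\vol\{x\in Q:\|V\|_{t,x}\le\eps\|V\|_{t,Q}\}\ll\eps\vol Q .
\end{equation}

Put $N_V=k(d+1-k)$ and define the \emph{depth}
\[
\Delta(t,x)=\max_V\frac{-\log\|V\|_{t,x}}{N_V}.
\]
The same formula defines $\Delta(\Lambda)$ for any $\Lambda\in\mathcal L_{d+1}$. If $\ell$ is the length of a shortest nonzero vector of $\Lambda$, Minkowski's theorem gives $-\frac1d\log\ell\le\Delta(\Lambda)\le-\log\ell+O(1)$. Hence $x\in\Sing(W)$ if and only if $\Delta(\tau w,x)\to\infty$ as $\tau\to\infty$, uniformly in $w\in W$. Finally, set
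\[
\delta(x)=\limsup_{t\ge0,\ |t|\to\infty}\Delta(t,x)/|t| .
\]

\subsection{Three lemmas}

\begin{lem}\label{two}
Let $H$ be large in terms of $d$. Suppose that two distinct subspaces of the same dimension satisfy $\|V\|_{t,Q}\le2^{-N_VH+H/2}$. Then some subspace $U$ satisfies $\|U\|_{t,Q}\le2^{-N_UH-H/4}$.
\end{lem}

\begin{proof}
Call them $V$ and $V'$. Give $0$ and $\bR^{d+1}$ norm $1$ and $N=0$. At each $(t,x)$ we have $\|V\cap V'\|\,\|V+V'\|\ll\|V\|\,\|V'\|$, by \cite[Lemma 5.6]{EMM}. By \eqref{good}, there is $x\in Q$ at which both factors on the left are comparable to their suprema. Since $N_{V\cap V'}+N_{V+V'}\le2N_V-2$, one of $U=V\cap V'$ and $U=V+V'$ has $\|U\|_{t,Q}\ll2^{-N_UH-H/2}$. This $U$ is neither $0$ nor $\bR^{d+1}$.
\end{proof}

In view of \eqref{good}, the next lemma is a special case of \cite[Theorem 5.2]{KM}.

\begin{lem}\label{km}
There is $D=D(d)$ with the following property. If $Q$ is a box and $\|V\|_{t,Q}\ge1$ for every $V$, then $\Delta(t,x)\le D$ on at least half of $Q$.
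\end{lem}

The last lemma rests on an argument of Margulis, see \cite[Appendix]{TW}.

\begin{lem}\label{marg}
Let $0<r<\min_iw_i$. If $C_{B(w,r)}\Lambda$ diverges, then
\[
\liminf_{\tau\to\infty}\Delta(a_{\tau w}\Lambda)/\tau\gg_d r .
\]
\end{lem}

\begin{proof}
In any unimodular lattice $\Lambda'$, the vectors shorter than a suitable $\eps_0(d)$ lie in a hyperplane. On this hyperplane $|y_j|\le d\max_{i\ne j}|y_i|$ for some fixed $j$. Multiply the $j$-th coordinate by $(2d)^{-d}$ and all others by $2d$. The short vectors at least double in length, and the other vectors remain of length at least $(2d)^{-d}\eps_0$. Repeating this step, we find $z$ with $\|z\|\ll1+|\Delta(\Lambda')|$ and $\Delta(a_z\Lambda')\ll1$.

Apply this to $\Lambda'=a_{\tau w}\Lambda$. For large $\tau$, divergence forces $\|z\|\gg r\tau$.
\end{proof}

\section{Lower bound}\label{s3}

We prove Theorem \ref{thmA}. Since $\Sing(W)$ contains the hyperplane $x_1=0$, we may assume $2\sqrt\sigma<u/(1+u)$. Relabel the coordinates so that $u=u_1$. Increase all $u_i$ by the same arbitrarily small amount, and update $u$ and $\sigma$. Then $w_i<u_i$ on $W$, and $\gamma=\sqrt\sigma$ satisfies
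\begin{equation}\label{gam}
0<\gamma<1-u,\qquad 2\gamma<u/(1+u).
\end{equation}

\subsection{Construction of the fractal set}
As $\gamma<\sum_{i\ge2}u_i$, there is $\xi\in\bR_{>0}^d$ with
\[
|\xi|=\gamma+\gamma^2,\qquad\xi_1<\gamma,\qquad\xi_i<\gamma u_i\quad(i\ge2),
\]
and $\xi_1$ may be taken arbitrarily close to $\gamma$. For a large $T_0$ put
\[
T_k=(1-\gamma)^{-k}T_0,\qquad \bt_k=\bigl(\lfloor(u_i-\xi_i)T_k\rfloor\bigr)_{i},\qquad L_{k,i}=\lfloor\xi_iT_k\rfloor .
\]
Then $|\bt_k|=T_{k-1}+O(1)$. All entries of $z=\bt_{k+1}-\bt_k$ are large, and so are
\begin{equation}\label{room}
\begin{split}
z_i-L_{k,i}&=(\gamma u_i-\xi_i)T_{k+1}+O(1)\qquad(i\ge2),\\
|z|-L_{k,1}&=(\gamma-\xi_1)T_k+O(1).
\end{split}
\end{equation}

Call a $\bt_k$-cell \emph{good} if it contains a point with $\Delta(\bt_k,x)\le D$. A good $\bt_0$-cell exists by \eqref{low} and Lemma \ref{km}, applied to the unit cube.

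Let $Q$ be a good $\bt_k$-cell with centre $x^0$. The lattice $a_{\bt_k}h(x^0)\bZ^{d+1}$ lies in a fixed compact set. It therefore contains a vector $(y,y_{d+1})$ with $4\|y\|<y_{d+1}\ll1$. This vector gives a rational point $p/q\in Q$ with $q\ll2^{T_{k-1}}$. Let $R\subset Q$ be the dyadic box containing $p/q$ with sides $2^{-s_i(\bt_k)-L_{k,i}}$. For $x$ in the closure of $R$,
\begin{equation}\label{appr}
|qx_i-p_i|\ll2^{-u_iT_k}\qquad(1\le i\le d).
\end{equation}
By \eqref{room}, $R$ is a union of $\bt_{k+1}$-cells. The good ones are the \emph{sons} of $Q$.

\begin{lem}\label{half}
The sons of $Q$ fill at least half of $R$.
\end{lem}

\begin{proof}
By Lemma \ref{km}, it suffices to show that $\|V\|_{\bt_{k+1},R}\ge1$ for all $V$. For $x\in R$, some coordinate of $V$ at $(\bt_k,x)$ has modulus $\gg1$. If it is an upper coordinate, passing to $\bt_{k+1}$ multiplies it by at least $2^{\min z_i}$.

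If it is the lower coordinate with index $J$, then \eqref{low} gives $\|V\|_{\bt_{k+1},R}\gg2^{z_J+z_i-L_{k,i}}$ for each $i\notin J$. Take $i\ge2$ if possible. Otherwise $J=\{2,\dots,d\}$, and we take $i=1$. In both cases the exponent is large by \eqref{room}.
\end{proof}

Start from one good $\bt_0$-cell, and let $F$ be the intersection of the closures of the successive generations. Choose $\eps>0$ with $(1+2\eps)w_i\le u_i$ on $W$. Let $x\in F$, $w\in W$ and $(1+\eps)T_{k-1}\le\tau\le(1+\eps)T_k$. By \eqref{appr}, the vector $a_{\tau w}h(x)(-p,q)$ is exponentially small in $T_k$, uniformly in $w$ and $\tau$. Hence $F\subset\Sing(W)$.

\subsection{The dimension calculation}

\begin{proof}[Proof of Theorem \ref{thmA}]
Divide the mass of each cell equally among its sons. Let $\mu_k$ be the resulting probability measure that is uniform on each cell of generation $k$, and let $\mu=\lim\mu_k$. Put $I_{k,i}=[s_i(\bt_k),s_i(\bt_k)+L_{k,i}]$. For a dyadic cube $B$ of side $2^{-n}$, and $Q,R$ as above,
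\[
\frac{\vol(B\cap R)}{\vol R}\le2^{m_k}\frac{\vol(B\cap Q)}{\vol Q},\qquad m_k=\sum_i\operatorname{length}(I_{k,i}\cap[0,n]).
\]
So Lemma \ref{half} gives $\mu_{k+1}(B)\le2^{m_k+1}\mu_k(B)$. After $O(\log n)$ generations all sides are smaller than $2^{-n}$, and $\mu_k(B)$ no longer changes.

For fixed $i$ the intervals $I_{k,i}$ are disjoint. Their lengths are at most $\xi_iT_k$ and their right endpoints are $(1+u_i-\gamma)T_k+O(1)$. Their density in $[0,n]$ is largest when $n$ is a right endpoint, and $\sum_{j\le k}T_j\le T_k/\gamma$. Therefore
\[
\sum_km_k\le n\sum_i\frac{\xi_i}{\gamma(1+u_i-\gamma)}+O(1).
\]
Apply the mass distribution principle and let $\xi_1\to\gamma$. We obtain
\[
\dim\Sing(W)\ge d-\frac1{1+u-\gamma}-\frac\gamma{1-\gamma}.
\]
By \eqref{gam}, $\frac1{1+u-\gamma}\le\frac1{1+u}+\gamma(1-2\gamma)$ and $\frac\gamma{1-\gamma}\le\gamma(1+2\gamma)$. The theorem follows.
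\end{proof}

\section{Upper bound for cones}\label{s4}

Fix a weight $w$ and write $\kappa=\kappa(w)$. We will see that $\delta(x)\ge\delta$ costs at least a multiple of $\delta$ in dimension. On $\Sing(B(w,r))$, the opposite inequality costs at least a multiple of $r/\delta$.

\subsection{Counting cells}
Fix an integer $C_0$ with $2^{C_0}\ge2(d+1)$.

\begin{lem}\label{one}
Let $\bt,t\in\bZ_{\ge0}^d$ with $t\ge\bt+C_0\one$, and let $Q$ be a $\bt$-cell. Suppose that $E=\{x\in Q:\|V\|_{t,x}\le\theta\}$ is nonempty. Then there is $t'\in\bZ^d$ with $\bt\le t'\le t$ such that
\[
\vol E\ll_d2^{|t'|-|t|}\vol Q,
\]
and either $t'=\bt$ or $\|V\|_{t',Q}\le\theta$.
\end{lem}

\begin{proof}
For $z\ge C_0\one$, let $K(z)$ be the set of $y\in[-1,1]^d$ such that translating $x$ by $(2^{-s_i(\bt)}y_i)_i$ changes each upper coordinate at $\bt+z$ by at most $\theta$. This symmetric convex body grows as $z$ decreases, and $\vol E\ll\vol K(t-\bt)\vol Q$. It meets the $l$-th axis in a segment of length $2/c_l(z)$, where
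\[
c_l(z)=\max\bigl\{1,\ \max_{J\not\ni l}2^{z_J+z_l}\pi_J\bigr\},\qquad\pi_J=\theta^{-1}2^{\bt_J-|\bt|}|p_J| .
\]
The volume of a symmetric convex body is comparable to the length of this segment times the volume of its projection along the axis. So if decreasing $z$ divides some $c_l$ by $2^g$, it multiplies $\vol K(z)$ by $\gg2^g$.

Start from $z=t-\bt$. While some $c_l>1$ and some $z_i>C_0$, make one of the following moves.
\begin{itemize}
\item If some $l$ has both $c_l>1$ and $z_l>C_0$, decrease $z_l$.
\item Otherwise, take $l$ with $c_l>1$ and $i$ with $z_i>C_0$, and decrease $z_i$. Here $z_l=C_0$ and $c_i=1$. So the terms of $c_l$ with $i\notin J$ are at most $2^{z_J+z_i}\pi_J\le1$.
\end{itemize}
In both cases $\log c_l$ falls at the same speed as $|z|$. Stop the move when $c_l=1$ or the moving entry reaches $C_0$. There are at most $2d$ moves. Hence, with the final $z$, the point $t'=\bt+\lfloor z\rfloor-C_0\one$ satisfies the volume bound.

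If $z=C_0\one$, then $t'=\bt$. Otherwise all $c_l$ equal $1$. As $E\neq\varnothing$, the upper coordinates at $\bt+z$ are then at most $(d+1)\theta$ on $Q$, so those at $t'$ are at most $\theta/2$. By \eqref{low}, the lower coordinates at $t'$ are at most $\theta$.
\end{proof}

Say that a set has \emph{exponent} $s$ if, for each $\eps>0$, it is a countable union of sets $E$ each meeting $O_E(2^{(s+\eps)n})$ dyadic cubes of side $2^{-n}$. Such a set has dimension at most $s$. Part (i) below also follows from \cite[Theorem 1.6]{M}.

\begin{prop}\label{count}
\textup{(i)} $\Sing(w)$ has exponent $d-\kappa$.

\textup{(ii)} There are $c,\delta_0>0$, depending on $w$, such that for $\rho>0$ and $0<\delta\le\delta_0$ the set
\[
\{x:\liminf_{\tau\to\infty}\Delta(\tau w,x)/\tau>\rho,\ \ \delta(x)<\delta\}
\]
has exponent $d-\kappa-c\rho/\delta$.
\end{prop}

\begin{proof}
Let $L$ be large in terms of $w$ and $\eps$. Put $\bt_m=\lfloor mLw\rfloor$, and let $Q_m(x)$ be the $\bt_m$-cell containing $x$. Take $H_m=L^2$ in case (i) and $H_m=\rho mL/2$ in case (ii), and put $j_m=\lfloor H_m/4\rfloor$. Fix $m_0$ with $H_{m_0}\ge L^2$. It suffices to treat the set $E$ of $x$ with $\Delta(\bt_m,x)\ge2H_m$ for all $m\ge m_0$. In case (ii) we also require $\Delta(t,x)\le\delta|t|+m_0$ for all $t\ge0$.

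A \emph{state} of $x\in E$ at level $m$ is a pair $(t_m,V_m)$ with $t_m\in\bZ^d$, $t_m\ge\bt_m$ and
\[
\|V_m\|_{t_m,Q_m(x)}\le2^{-N_{V_m}H_m}.
\]
By \eqref{lip} there is always a \emph{default state}, with $t_m=\bt_m+j_me_1$.

Fix a large $M$, take the default state at level $M$, and descend to level $m_0$ as follows. Given $(t,V)=(t_{m+1},V_{m+1})$, put $Q=Q_m(x)$ and $\theta=2^{-N_VH_m}$. Let $X$ be the union of the $\bt_{m+1}$-cells $Q'\subset Q$ such that $\|V'\|_{t,Q'}\le\theta$ for some $V'$ with $\dim V'=\dim V$. The set $X$ contains $Q_{m+1}(x)$ and depends only on $Q$, $t$ and $\dim V$. There are three cases.
\begin{enumerate}
\item[(a)] Two distinct $V'$ occur. By \eqref{good}, both have $\|V'\|_{t,Q}\ll2^{(d+1)L}\theta$. So Lemma \ref{two} gives a state with $t_m=t+j_me_1$.
\item[(b)] Only $V$ occurs, and Lemma \ref{one} with $\bt=\bt_m$ gives $t'$ with $\|V\|_{t',Q}\le\theta$. Take the state $(t',V)$.
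\item[(c)] Only $V$ occurs, and (b) fails. Then $t'=\bt_m$. Take the default state.
\end{enumerate}
Put $\chi_m=0$ in case (b) and $\chi_m=1$ otherwise. In every case
\begin{equation}\label{step}
\vol X\ll2^{|t_m|-|t_{m+1}|-\chi_mj_m}\vol Q .
\end{equation}

Call the sequence $(t_m,\dim V_m,\chi_m)$ the \emph{itinerary} of $x$. In case (b) we have $|t|-|t'|\ll L$, because $X$ contains a $\bt_{m+1}$-cell. So each step of an itinerary has $O(L^d)$ possibilities.

Also $t_{m_0}$ is bounded independently of $x$ and $M$. Indeed, $V_{m_0}$ has norm less than $1$ at $t=t_{m_0}\ge0$, so some integer $p_J$ is nonzero. Then \eqref{low} gives $t_J+t_i\le s_i(\bt_{m_0})+1$ for all $i\notin J$.

Multiply the inequalities \eqref{step} along an itinerary, and sum over the itineraries. The $\bt_M$-cells meeting $E$ have total volume
\begin{equation}\label{total}
\ll_E2^{-(1-\eps)ML-G},\qquad G=\min_{x\in E}\sum_m\chi_mj_m .
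\end{equation}
For $M=\lfloor\kappa n/L\rfloor$ these cells are unions of dyadic cubes of side $2^{-n}$. This proves (i).

For (ii), suppose that $\chi_m=0$ for $m'\le m<m''$. Then $V_{m'}=V_{m''}=V$, say. Upper coordinates increase with $t$, so \eqref{low} gives $\|V\|_{\bt_m,x}\le1$ for $m=m',m''$. Along the ray $\tau w$, each coordinate of $V$ grows or decays exponentially at rate at least $\min w_i$. The depth at the midpoint is therefore at least $c_w(m''-m')L-O(1)$ for some $c_w>0$. Hence $m''-m'\ll_w\delta M$ for large $M$. If $\delta_0$ is small, it follows that $\chi_m=1$ for $\gg_w1/\delta$ values of $m\ge M/2$. Thus $G\gg_w\rho ML/\delta$, and (ii) follows from \eqref{total}.
\end{proof}

\subsection{Deep excursions}

\begin{prop}\label{deep}
There is $c=c(d)>0$ such that, for $0<\delta\le1$,
\[
\dim\{x\in\Sing(w):\delta(x)\ge\delta\}\le d-\kappa-c\delta .
\]
\end{prop}

\begin{proof}
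Let $\delta(x)\ge\delta$. There are arbitrarily large $t\ge0$ with $\Delta(t,x)\ge H:=\lfloor\delta|t|/2\rfloor$. Consider the path $t(u)=(\min\{t_i,u\})_i$, and let $u_1$ be the first time at which $\Delta(t(u),x)=H$. Let $V$ attain this depth.

The norm of $V$ is larger at all earlier times. So some coordinate of maximal modulus at $u_1$ is strictly decreasing just before $u_1$. It must be a lower coordinate, say with index $J$, and there is $i\notin J$ with $t_i\ge u_1$. Maximality gives $|P_{J\cup\{i\}}(x)|\le2^{-s_i(t(u_1))}|p_J|$. Thus $x$ is within $2^{-s_i(t(u_1))}$ of the hyperplane $P_{J\cup\{i\}}=0$.

By \eqref{lip}, $|t(u_1)|\ge H-O(1)$. Put $t^0=\lfloor t(u_1-\frac H{8d})\rfloor$ and $n=\max_ls_l(t^0)$. Then $H/2\le n\le2|t|$ and
\[
s_i(t(u_1))\ge n+\frac H{4d}\ge(1+\delta')n,\qquad\delta'=\frac\delta{24d}.
\]
Let $Q\ni x$ be the dyadic cube of side $2^{-n}$. By \eqref{lip}, $\|V\|_{t^0,Q}\ll2^{-N_VH+H/8}$. On the other hand $\Delta(t^0,x)\le H+O(1)$. By Lemma \ref{two}, $V$ is the only subspace of its dimension with $\|V\|_{t^0,Q}\le2^{-N_VH+H/2}$. So the hyperplane is determined by $Q$ and $(t^0,H,J,i)$, which leaves $O(n^{d+1})$ choices for each $Q$.

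Now let $E$ be one of the sets given by Proposition \ref{count}(i). For each $n$ we have found a family of $O_E(n^{d+1}2^{(d-\kappa+\eps)n+(d-1)\delta'n})$ cubes of side $2^{-(1+\delta')n}$. Every $x\in E$ with $\delta(x)\ge\delta$ is covered by infinitely many of these families. Letting $\eps\to0$, the dimension is at most
\[
\frac{d-\kappa+(d-1)\delta'}{1+\delta'}=d-\kappa-\frac{(1-\kappa)\delta'}{1+\delta'}.
\]
Since $1-\kappa\ge1/(d+1)$, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The lower bound is Theorem \ref{thmA}, since $\sigma\le dr$. For the upper bound take $\delta=\sqrt r$. Proposition \ref{deep} handles the $x$ with $\delta(x)\ge\delta$. By Lemma \ref{marg}, Proposition \ref{count}(ii) with $\rho\asymp r$ handles the others.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $P\subset\SL_{d+1}(\bR)$ be the stabilizer of the line $\bR e_{d+1}$. The map $(g,x)\mapsto gh(x)\bZ^{d+1}$ is a surjective local diffeomorphism from $P\times\bR^d$ to $\mathcal L_{d+1}$. For $g\in P$ the conjugates $a_{\tau w^0}ga_{-\tau w^0}$, $\tau\ge0$, are bounded. So $\liminf\Delta(a_{\tau w^0}gh(x)\bZ^{d+1})/\tau$ does not depend on $g$.

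If the orbit under $C_{B(w^0,r)}$ diverges, this lower limit is $\gg r$ by Lemma \ref{marg}. If the lower limit exceeds $dr$, the orbit diverges by \eqref{lip}. Hence, for some $C=C(d)$, the preimage of the divergent set lies between $P\times\Sing(B(w^0,Cr))$ and $P\times\Sing(B(w^0,r/C))$. Now apply Theorem \ref{thmB}.
\end{proof}

\section{Upper bound for two weights}\label{s5}

In this section all weights have entries at least $w_*$, and constants may depend on $d$ and $w_*$. The next lemma says that, without deep excursions, singularity determines almost half of the binary digits of any one coordinate. We will apply it to a different coordinate for each weight.

\begin{lem}\label{fibre}
There are $c,C>0$ such that for each $\eps>0$ there is $H$ with the following property. Let $1<\lambda\le1+w_*$, let $0<\delta\le c(\lambda-1)$, and let $T$ be large. Let $n=(1+w_i)T+O(1)$ and $n'=(1+w_i)\lambda T+O(1)$ be integers. Let $Q$ be a dyadic box with side $2^{-n}$ in direction $i$ and sides $\ll2^{-(1+w_l)\lambda^2T}$ in the directions $l\ne i$. Let $E$ be the set of $x\in Q$ with
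\[
\Delta(\tau w,x)\ge2H\quad(T\le\tau\le\lambda T),\qquad\Delta(t,x)\le\delta T\quad(0\le t\le\lambda^2Tw).
\]
Cut $Q$ in direction $i$ into $2^{n'-n}$ equal boxes. Then the proportion of them meeting $E$ is at most $2^{-(1/2-\eps)(n'-n)+C\delta T}$.
\end{lem}

\begin{proof}
Project $E$ to a segment in $Q$ parallel to $e_i$. By \eqref{lip}, this changes the depths in question by $O(1)$. Take $L$ large and $H=L^2$. Put $n_m=n+mL$ for $0\le m\le M=\lfloor(n'-n)/L\rfloor$. Let $I_m(x)$ be the dyadic subsegment of length $2^{-n_m}$ containing $x$. Choose $\bt_m\in\bZ^d$ within $O(1)$ of $\{\tau w:T\le\tau\le\lambda T\}$ with $s_i(\bt_m)=n_m$.

A state at level $m$ is now a pair $(t_m,V_m)$ with $s_i(t_m)\ge n_m$ and $\|V_m\|_{t_m,I_m(x)}\le2^{-N_{V_m}H}$. The default state has $t_m=\bt_m$. We descend from the default state at level $M$. Given $(t,V)=(t_{m+1},V_{m+1})$, put $I=I_m(x)$ and $\theta=2^{-N_VH}$, and define $X\subset I$ as in the proof of Proposition \ref{count}.

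If two subspaces occur, Lemma \ref{two} gives a state with $t_m=t$. Otherwise let $g\ge0$ be the least integer with $\|V\|_{t,I}\le2^g\theta$. By \eqref{good}, $\vol X\ll2^{-g}\vol I$ and $g\ll L$. If $s_i(t)-2g\le n_m$, take the default state. If not, then $(t-ge_i,V)$ is a state, for the following reasons.
\begin{itemize}
\item Upper coordinates whose index contains $i$ are divided by $2^g$.
\item Lower coordinates whose index omits $i$ are then at most $\theta$, by \eqref{low}.
\item The other coordinates depend neither on $t_i$ nor on $x_i$. We call them \emph{neutral}.
\end{itemize}
In all cases $\vol X\ll2^{(s_i(t_m)-s_i(t_{m+1}))/2}\vol I$, and each step of an itinerary has $O(L)$ possibilities. Multiplying and summing as before, we obtain the lemma once we know that $s_i(t_0)\le n+O(\delta T)$.

Suppose that $s_i(t_0)\ge n+4g$, where now $g=C_1\delta T$ with $C_1=C_1(d)$ large. Decrease the $i$-th entry of $t_0$ to get a point $t^*$ with $s_i(t^*)=n+2g$. At $(t^*,x)$ the neutral coordinates of $V_0$ are at most $1$. The others are at most $2^{-g}$, using \eqref{low} for the lower ones.

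Consider the product of a neutral upper and a neutral lower coordinate. The Pl\"ucker relation that exchanges the index $i$ writes it as a signed sum of at most $d$ products of two non-neutral coordinates. So either all upper coordinates or all lower coordinates are $O(2^{-g})$. Accordingly, at one of the points $t^*\pm\frac g{2d}\one$ the norm of $V_0$ is $O(2^{-g/(2d)})$, and the depth exceeds $2\delta T$.

Finally, $t^*$ arises from some $\bt_m$ by decreasing the $i$-th entry, and
\[
2t_i^*\ge(1+w_i)T-(1-w_i)\lambda T-O(1)\ge w_iT-O(1).
\]
If $c$ is small, both points $t^*\pm\frac g{2d}\one$ therefore lie between $0$ and $\lambda^2Tw$. This contradicts the definition of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\eta=\|w-w'\|>0$, and assume $\kappa=\kappa(w)\ge\kappa(w')$. Put $\rho_l=(1+w_l')/(1+w_l)$. Choose $j$ with $w_j'$ maximal and $i$ with $w_i-w_i'\ge\eta/d$. Then $\rho_j\ge1$ and $\rho_i\le1-\eta/(2d)$.

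Fix a small $\eps>0$. Take $\lambda=1+c_1\eta$ and $\delta=c_2\eta$, with $c_1$ and $c_2/c_1$ small. Then $\lambda^3\rho_i\le1$, and the error $C\delta T$ in Lemma \ref{fibre} is at most $\eps(n'-n)$. By Proposition \ref{deep}, we need only consider $x$ with $\delta(x)<\delta/5$. By countable stability, we may restrict to a set $E$ on which the depth hypotheses of Lemma \ref{fibre} hold for both weights and all $T\ge T_0$.

Put $n_m=\lfloor(1+w_i)\lambda^m\rfloor$ and $k_m=\lfloor(1+w_j)\lambda^{m+2}\rfloor$. Fix a large $m_0$, and let $N\to\infty$. Partition $[0,1)^d$ into dyadic boxes with sides $2^{-n_{m_0}}$ and $2^{-k_{m_0}}$ in directions $i$ and $j$, and $2^{-N}$ in the other directions. For $m=m_0,m_0+1,\dots$, refine direction $i$ from $n_m$ to $n_{m+1}$ digits, and then direction $j$ from $k_m$ to $k_{m+1}$ digits. Never refine beyond $N$ digits, and keep only the boxes meeting $E$.

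Lemma \ref{fibre} applies to the first refinement, with weight $w$ and $T=\lambda^m$, as long as $\lambda^{m+2}\le\kappa N$. It applies to the second, with weight $w'$ and $T=\lambda^{m+2}/\rho_j$, as long as $(1+w_j')\lambda^2T\le N$. Indeed, the precision required in direction $i$ is
\[
(1+w_i')\lambda^2T\le(1+w_i)\rho_i\lambda^{m+4}\le n_{m+1}+1 .
\]
These refinements account for at least $\kappa N/\lambda^2-O(1)$ digits of $x_i$ and $N/\lambda^2-O(1)$ digits of $x_j$. So the cubes of side $2^{-N}$ meeting $E$ have total volume
\[
\ll_E2^{-(1/2-2\eps)(1+\kappa)N/\lambda^2}.
\]
We have $\frac{1+\kappa}2\ge\kappa+\frac1{2(d+1)}$. For small $\eps$ and $c_1$ we conclude that $\dim E\le d-\kappa-\frac1{4(d+1)}$, which suffices.
\end{proof}

\section{Intervals of weights in $\bR^2$}\label{s6}

We prove Theorem \ref{thmD}. A \emph{point} is a primitive vector $v=(-p_1,-p_2,q)$ with $q>0$, identified with $p/q$. A \emph{line} is a primitive integer form $\varphi(x)=A_1x_1+A_2x_2+A_0$, taken up to sign and identified with a covector. Let $f_v(t)$ and $f_\varphi(t)$ be the logarithms of their norms in $a_th(x)\bZ^3$ and in the dual lattice:
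\begin{align*}
2^{f_v(t)}&=\max\{2^{t_1}|qx_1-p_1|,\ 2^{t_2}|qx_2-p_2|,\ 2^{-|t|}q\},\\
2^{f_\varphi(t)}&=\max\{2^{-t_1}|A_1|,\ 2^{-t_2}|A_2|,\ 2^{|t|}|\varphi(x)|\}.
\end{align*}
We use two standard facts.
\begin{enumerate}
\item[(F1)] The pairs $(A_1,A_2)$ of the lines through $v$ are the primitive vectors of a lattice of covolume $q$.
\item[(F2)] Two distinct points on $\varphi$ with denominators $q,q'$ differ by $z\cdot(A_2,-A_1)$, where $|z|\ge1/(qq')$.
\end{enumerate}

\subsection{The upper bound}
Rational lines contribute dimension $1$. So let $x\in\Sing(W)$ lie on no rational line.

\begin{lem}\label{chain}
There are distinct points $v_k$, distinct lines $\varphi_k$ through $v_k$ and $v_{k+1}$, and times $T_k\uparrow\infty$ with the following properties. For $v=v_k$, $\varphi=\varphi_k$ and $T=T_k$,
\begin{equation}\label{waist}
\begin{gathered}
|qx_1-p_1|\le2^{-\beta T},\qquad|qx_2-p_2|\le2^{-(1-\alpha)T},\\
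|A_1|\le2^{\alpha T},\qquad|A_2|\le2^{(1-\beta)T}.
\end{gathered}
\end{equation}
Moreover, the numbers $B_k=\log q_k$ satisfy $B_k\le T_k$ and
\begin{equation}\label{order}
T_k-1\le B_{k+1}\le\alpha T_{k+1}+(1-\beta)T_k+1 .
\end{equation}
\end{lem}

\begin{proof}
Fix $w\in W$. The minimum of all $f_v(\tau w)$ and $f_\varphi(\tau w)$ tends to $-\infty$. For large $\tau$, two points cannot both attain it, since the line through them would be shorter. The same holds for two lines. The slopes of $f_v$ lie in $\{w_1,w_2,-1\}$, and those of $f_\varphi$ in $\{-w_1,-w_2,1\}$. So the minimizer alternates between points and lines at a discrete set of times. Consecutive minimizers are incident, since their pairing is an integer of modulus less than $1$. By the assumption on $x$, each of them is a minimizer only for bounded $\tau$.

Let $v_1$ be a late minimizer. Let $T_k$ be the last time at which $v_k$ is a minimizer, and let $\varphi_k$ be the line that then takes over. Let $v_{k+1}$ be the point that takes over after the last time of $\varphi_k$.

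Drop the index $k$. For $t=Tw+(z_1,z_2)$ and $z_3=-z_1-z_2$, write
\[
f_v(t)=\max_{l\le3}(z_l-\eps_l),\qquad f_\varphi(t)=\max_{l\le3}(-z_l-\zeta_l).
\]
Here $\min\eps_l=\min\zeta_l=H$, with $H$ large. Just after time $T$, the slope of $f_v$ exceeds that of $f_\varphi$. This forces $\min\{\eps_1,\eps_2\}=\min\{\zeta_1,\zeta_2\}=H$. By incidence, three numbers of moduli $2^{-\eps_l-\zeta_l}$ have sum zero. So the two smallest of the sums $\eps_l+\zeta_l$ differ by at most $1$.

Put $s=\min\{\eps_1,\zeta_2\}$. We claim that $f_v$ and $f_\varphi$ both lie in $[-1,0]$ at some $(z_1,z_2)\in[0,s]\times[-s,0]$.
\begin{itemize}
\item If $\eps_1=\zeta_2$, take the corner $(s,-s)$.
\item If $\eps_1<\zeta_2$, then $\zeta_1=H$, whence $\min\{\zeta_2,\zeta_3\}\le s+1$. On the side $z_1=s$ we have $f_v=0$. Also $f_\varphi\le0$ at $(s,-s)$, and $f_\varphi\ge-1$ at $(s,-s)$ or at $(s,0)$. The claim follows by continuity.
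\item If $\zeta_2<\eps_1$, then $\eps_2=H$ and $\min\{\eps_1,\eps_3\}\le s+1$. Argue in the same way on the side $z_2=-s$.
\end{itemize}
At such a point the lattice has a complete flag with covolumes $\asymp1$, so it lies in a fixed compact set. If $s\le(\beta-w_1)T$, the corresponding $t$ is a distant point of the cone over $W$, contradicting $x\in\Sing(W)$. Hence $s>(\beta-w_1)T$. This gives the first and last inequalities in \eqref{waist}. Exchanging the coordinates gives the other two.

The bound $B_k\le T_k$ holds because $v_k$ is short at time $T_k$. From $f_{\varphi_k}\le f_{v_k}+f_{v_{k+1}}+1$ we get $f_{v_{k+1}}(T_kw)\ge-1$. Since $v_{k+1}$ is short later, it follows that $B_{k+1}-T_k\ge-1$. Finally, by (F1), $q_{k+1}$ is at most the modulus of the determinant of the pairs $(A_1,A_2)$ of $\varphi_k$ and $\varphi_{k+1}$. With $\alpha\ge1-\beta$, this gives the right side of \eqref{order}.
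\end{proof}

By \eqref{order}, $\alpha T_{k+1}\ge\beta T_k-2$, so $T_k$ grows at least geometrically. Put $S_k=T_1+\dots+T_k$. For $\varphi_k$, put
\[
K_k=\max\{2^{\alpha T_k}|A_2|,\ 2^{(1-\beta)T_k}|A_1|\}\le2^{(1-\eta)T_k}.
\]
The determinant just used gives $q_k\le2K_k$ for $k\ge2$. Discard the first term of the chain, so that this holds for all $k$. By countable stability we may fix $v_1$. Call the integer parts of $B_j$, $T_j$ and $\log K_j$ the \emph{data} of the chain.

Fix the data and $v_k$. By (F1), the number of choices of $\varphi_k$ is
\[
\ll1+K_k^22^{-(1-\eta)T_k}/q_k\ll K_k/q_k .
\]
Let $R_k$ be the rectangle of those $x$ that satisfy \eqref{waist}. By \eqref{order}, $v_{k+1}$ lies in a bounded dilate of $R_k$. So it differs from $v_k$ by $z\cdot(A_2,-A_1)$ with $|z|\ll2^{-\eta T_k}/(q_kK_k)$. This segment contains at least two points with denominators $\ll q_{k+1}$. By (F2), there are therefore $\ll q_{k+1}^22^{-\eta T_k}/(q_kK_k)$ choices of $v_{k+1}$. By induction, the number of choices of $v_k$ is at most $2^{2B_k-\eta S_{k-1}+O(k)}$.

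We obtain two covers. First, cut each $R_k$ into $O(2^{\nu T_k})$ squares. This gives $2^{n_k+g_k+O(k)}$ squares of side $2^{-n_k}$, where
\[
n_k=B_k+\beta T_k,\qquad g_k=B_k-(1-\alpha)T_k-\eta S_{k-1}.
\]
Second, put
\[
n_k'=B_{k+1}+(1-\alpha)T_{k+1}+\nu T_k,\qquad g_k'=\alpha T_k-\eta S_k .
\]
A rectangle of size $2^{-n_k'}\times2^{-n_k'+\nu T_k}$ is similar to $R_k$ and, up to a constant, at least as large as $R_{k+1}$ in both directions. For given $v_k$ and $\varphi_k$, the possible $R_{k+1}$ are centred on a segment in a bounded dilate of $R_k$. So $O(2^{n_k'-n_k})$ such rectangles cover them all. There are $\ll2^{(1-\eta)T_k-B_k}$ lines for each $v_k$. Cutting the rectangles into squares, we get $2^{n_k'+g_k'+O(k)}$ squares of side $2^{-n_k'}$.

Only $2^{O(\log^2n)}$ choices of $k$ and of the relevant data lead to squares of side $\asymp2^{-n}$. Fix $\theta>\max\{0,\theta^*\}$. It follows that the set of $x$ for which $g_k<\theta n_k$ or $g_k'<\theta n_k'$ infinitely often has dimension at most $1+\theta$. It remains to rule out that
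\begin{equation}\label{LP}
g_k\ge\theta n_k\quad\text{and}\quad g_k'\ge\theta n_k'\qquad\text{for all large }k.
\end{equation}

Assume \eqref{LP}. Its second inequality gives $T_{k+1}\ll T_k$, so $\lambda=\limsup T_k^{1/k}$ lies in $(1,\infty)$. For small $\eps>0$, take arbitrarily large $N$ with $T_N\ge\lambda^N2^{-\eps N/2}$. Put
\[
\omega_k=\lambda^{-k}2^{-\eps|k-N|},\qquad Z=\sum_k\omega_kT_k,\qquad b=Z^{-1}\sum_k\omega_kB_k\in[0,1].
\]
As $N\to\infty$, both $\sum\omega_k$ and any fixed term of these sums are $o(Z)$. Since $\omega_k/\omega_{k+1}=\lambda2^{\pm\eps}$, shifting the index by one multiplies the sums by $\lambda+O(\eps)$, up to $o(Z)$. Likewise $\sum\omega_kS_k=(\frac\lambda{\lambda-1}+O(\eps))Z$. Sum \eqref{order} and \eqref{LP} against $\omega_k/Z$. Let $N\to\infty$ and then $\eps\to0$, along sequences on which $b$ converges. We get $1\le b\lambda\le\alpha\lambda+1-\beta$ and $f_1,f_2\ge\theta$, contradicting $\theta>\theta^*$. This proves the upper bound.

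\subsection{The lower bound}
We may assume $\theta^*>0$. Fix $0<\theta<\theta^*$, and write
\[
X=b+\beta,\qquad Y=b+1-\alpha=X-\nu,\qquad m=1-\eta-b,\qquad l=2b\lambda-b-1 .
\]

\smallskip
\emph{Choice of parameters.} The supremum $\theta^*$ is attained. At a maximizer, $f_2>0$ gives $\eta\lambda<\alpha\delta$, where $\delta=\lambda-1$. In particular $\alpha\lambda+1-\beta>1$. We claim that there
\begin{equation}\label{alt}
Y+l>\lambda Y,\qquad\text{or else}\qquad Y+l>X\ \text{ and }\ \lambda Y>X+m .
\end{equation}

Suppose that the first inequality fails, that is, $(b-1+\alpha)\lambda\le\alpha$. If $\nu=0$, this inequality is strict, by the upper constraint on $b$. Multiplying the numerator and denominator of $f_1$ by $\lambda$ and comparing them with those of $f_2$, we find $f_1<f_2$. So we are at a local maximum of $f_1$. As $f_1$ increases with $b$, we have $b\lambda=\alpha\lambda+1-\beta$, and our supposition becomes $\nu\delta\le\eta\lambda$. Differentiating $f_1$ along this boundary gives
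\[
\theta^*(1+\nu)=\nu+\eta\lambda(1-\delta)/\delta^2 .
\]
If $\delta\le1$, the right side is at least $\nu/\delta$. Since $\theta^*\le f_2<\alpha/(1+\nu)$, we get $\nu<\alpha\delta$. This also holds if $\delta>1$, because $\nu<\alpha$. Using $b\ge\alpha$, we conclude that
\[
Y+l-X=(\alpha+b)\delta-\eta-\nu>0,\qquad\lambda Y-X-m=\delta-\nu>0 .
\]
This proves \eqref{alt}.

Now move $b$ slightly so that $1<b\lambda<\alpha\lambda+1-\beta$. Then enlarge $[\alpha,\beta]$ slightly and symmetrically, keeping $W$ fixed. These strict inequalities, \eqref{alt} and $f_1,f_2>\theta$ all persist. The constraints on $b$ imply
\begin{equation}\label{ineq}
m>(1-\beta)\Bigl(1-\frac1\lambda\Bigr),\qquad l>b(\lambda-1),\qquad X+l<\lambda X,\qquad Y+m<\lambda Y .
\end{equation}

\smallskip
\emph{Construction of the fractal set.} Let $T=\lambda^kT_0$, with $T_0$ large. A point $v$ of generation $k$ will have $q\asymp2^{bT}$. It will lie on a line with $|A_1|\asymp2^{\alpha T/\lambda}$ and $|A_2|\asymp2^{(1-\beta)T/\lambda}$. For generation $0$, take $v=(A_2,-A_1)/q$ with $A_1,A_2$ coprime. Let $R(v)$ be the rectangle centred at $v$ with half-sides $2^{-XT}$ and $2^{-YT}$. Take all lines through $v$ with
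\[
2^{-\alpha T}|A_1|\in(\tfrac12,1],\qquad2^{-(1-\beta)T}|A_2|\in(\tfrac14,\tfrac12].
\]
The sons of $v$ are the points $p'/q'$ on these lines with
\[
2^{-b\lambda T}q'\in(\tfrac12,1],\qquad2^{(Y-b\lambda)T}|p_2'-q'p_2/q|\in(\tfrac18,\tfrac14].
\]

In these normalized coordinates, we are counting primitive vectors in planar lattices of covolumes $\asymp2^{-mT}$ and $\asymp2^{-lT}$. The previous line and the point $v$ give primitive vectors in them, of lengths $\asymp2^{-(1-\beta)(1-1/\lambda)T}$ and $\asymp2^{-b(\lambda-1)T}$ respectively. By \eqref{ineq}, both lattices have exponentially small second minimum.

A symmetric convex planar set with successive minima $\lambda_1\le\lambda_2\le1$ contains
\[
\bigl(\zeta(2)^{-1}+O(\lambda_2(1-\log\lambda_1))\bigr)\cdot\text{area}/\text{covolume}
\]
primitive lattice vectors; see \cite[\S3.1]{LSST} or \cite[Lemma 3.1]{KP}. By inclusion and exclusion, there are $\asymp2^{mT}$ lines, each with $\asymp2^{lT}$ sons.

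Rescale $R(v)$ to $[-1,1]^2$. The sons lie in $[-\frac12,\frac12]^2$, at distance at least $\frac18$ from the origin. The lines have slopes of modulus $\asymp1$, and these slopes are $\gg2^{-mT}$ apart by (F1). By (F2), the sons on one line are $\gg2^{-lT}$ apart in each coordinate. By \eqref{ineq}, their rectangles are disjoint and contained in $R(v)$. Let $F$ be the limit set.

Let $x\in R(v')$, where $v'$ is a son on the line $\varphi$. Then $|\varphi(x)|\ll2^{-cT}$ with $c=\lambda Y-1+\beta>b\lambda$. Put $c'=(b\lambda+c)/2$. Since we enlarged the interval, there is $\eps>0$ such that, for all $w\in W$,
\[
f_\varphi(\tau w)\le-\eps T\quad(T\le\tau\le c'T),\qquad f_{v'}(\tau w)\le-\eps T\quad(c'T\le\tau\le\lambda T).
\]
Hence $F\subset\Sing(W)$.

\smallskip
\emph{The dimension calculation.} Let $\mu$ divide mass equally among sons. Then
\[
\mu(R(v))=2^{-MT+o(T)},\qquad M=\frac{m+l}{\lambda-1}=2b-\frac\eta{\lambda-1}.
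\]
By \eqref{alt}, we are in one of two cases:
\[
\text{(A)}\ \ Y+l\ge\lambda Y;\qquad\quad\text{(B)}\ \ X\le Y+l<\lambda Y\ \text{ and }\ X+m\le\lambda Y .
\]

We first show that a horizontal strip of height $\rho\ge2^{-XT}$ carries a proportion $\ll\rho2^{YT}$ of the mass of $R(v)$. The proportion of sons whose rectangles meet the strip is
\[
\ll2^{YT}\bigl(\rho+2^{-\lambda YT}+2^{-(Y+l)T}\bigr).
\]
This suffices in case (B), and in case (A) if $\rho\ge2^{-\lambda YT}$. Otherwise the proportion is $\ll2^{YT-\lambda YT}$, and we repeat the argument inside each son. The recursion stops after a bounded number $j$ of steps, once $\lambda^jY\ge X$.

Now let $B$ be a square of side $2^{-rT}$ with $X\le r\le\lambda X$. It meets $O(1)$ rectangles of generation $k$. In each of them, it meets the rectangles of sons on $\ll2^{(X+m-r)^+T}$ lines. On each line we may count these sons by either coordinate. Applying the strip estimate to each son, we get $\mu(B)\le2^{-g(r)T+o(T)}$, where
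\[
\begin{split}
g(r)=\lambda M&+(r-\lambda Y)^+-(X+m-r)^+\\
&-\min\bigl\{(X+l-r)^+,\ (Y+l-\min\{r,\lambda Y\})^+\bigr\}.
\end{split}
\]
We check that $g(r)\ge(1+\theta)r$. Note that $M+\nu=(1+f_1)X$.

In case (A), put $r_0=\lambda Y+\nu$, so that $r_0\ge X+m$ by \eqref{ineq}. Then
\[
g(r)\ge\begin{cases}\lambda M+r-Y-l-(X+m-r)^+&\text{on }[X,r_0],\\ \lambda M+r-\lambda Y-(X+l-r)^+&\text{on }[r_0,\lambda X].\end{cases}
\]
Both bounds are concave in $r$. At $X$, $r_0$ and $\lambda X$ they equal $(1+f_1)X$, $(1+f_2)r_0$ and $(1+f_1)\lambda X$, which gives the inequality.

In case (B), on $[\lambda Y,\lambda X]$ we have $g(r)-r=\lambda(M-Y)=\lambda Xf_1\ge\theta r$. On $[X,\lambda Y]$ the function $g(r)=\lambda M-(X+m-r)^+-(Y+l-r)^+$ is concave, and $g(X)=M+\nu$. The inequality follows again.

By the mass distribution principle, $\dim F\ge1+\theta$. Letting $\theta\to\theta^*$ completes the proof of Theorem \ref{thmD}. \qed

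\end{document}
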